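\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[width=6.5in,height=21.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dM}{\Delta\mathbf{M}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\re}{Re}

\title[A short proof for the empirical means of interacting RSPs]
{Networks of reinforced stochastic processes:\\
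a short proof of the limit theorems\\ for the empirical means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider {\em interacting reinforced stochastic processes} on a finite
weighted directed graph. Aletti, Crimaldi and Ghiglietti proved that the
inclinations of the agents and the {\em empirical means} of their actions have
a common almost sure limit, and they found the joint fluctuations around it in
the sense of stable convergence. We give a short, self-contained proof of these
results, with one argument for all the regimes, including the critical one. The
error is a series of martingale increments with deterministic weights, and its
asymptotic covariance is read from three scalar recursions. The asymptotic form
of the weights is never needed. In the subcritical regime, the proof also
removes a second-order assumption on the reinforcement sequence.
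\end{abstract}

\maketitle

\noindent{\em AMS classification:} 60F05, 60F15, 60K35.

\section{Framework, model and main ideas}

Agents who repeat their own past choices and also imitate their neighbors tend
to behave alike in the long run. This {\em synchronization} has been analyzed
for interacting P\'olya urns \cite{CDM,DLM} and for the wider class of
{\em interacting reinforced stochastic processes}, first with a mean-field
interaction \cite{CDLM} and then on a network \cite{ACG17}. In applications one
sees what the agents do, rather than what they are inclined to do. For this
reason Aletti, Crimaldi and Ghiglietti \cite{ACG19} studied the empirical means
of the actions. Our purpose is to give a simpler proof of their theorems.

The model is the following. There are $N\geq1$ agents, and the influence of
agent $h$ on agent $j$ is a number $w_{h,j}\geq0$. The matrix $W=[w_{h,j}]$
satisfies $W^\top\one=\one$. At time $n$ the agents have {\em inclinations}
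$\bZ_n\in[0,1]^N$, where $\bZ_0$ is an arbitrary random vector of this cube.
Given $\cF_n:=\sigma(\bZ_0,\bX_1,\dots,\bX_n)$, their next {\em actions}
$\bX_{n+1}\in\{0,1\}^N$ have independent components, and
\begin{equation}\label{eq:model}
E[\bX_{n+1}\,|\,\cF_n]=W^\top\bZ_n,\qquad
\bZ_{n+1}=(1-r_n)\bZ_n+r_n\bX_{n+1}.
\end{equation}
The numbers $r_n\in[0,1)$ are deterministic, with $r_n\sim cn^{-\gamma}$ and
$1/2<\gamma\leq1$. The {\em empirical means} are
$\bN_n:=n^{-1}\sum_{k=1}^n\bX_k$.

It is shown in \cite{ACG19} that all the components of $(\bZ_n,\bN_n)$ converge
to one random variable $Z_\infty$, and that a joint Central Limit Theorem (CLT)
holds at the rate $n^{\gamma-1/2}$, $\sqrt n$ or $\sqrt{n/\ln n}$, according to
$\gamma$, $c$ and the spectrum of $W$. One argument is used there when
$\gamma<1$ or $N=1$, and a longer one in the remaining cases. The latter
computes products of block triangular matrices and evaluates several sums of
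products of complex numbers, with and without logarithmic factors. It needs
separate calculations when an eigenvalue $\lambda$ of $W$ satisfies
$c(1-\lambda)=1$. The result is then joined to a CLT from \cite{ACG17} by means
of a strong form of stable convergence.

Our proof rests on two observations.
\begin{itemize}
\item[(1)] The whole error $(\bZ_n-Z_\infty\one,\bN_n-Z_\infty\one)$ is a
single series in the past {\em and future} martingale increments, with
deterministic weights. The conditional covariance of these increments tends to
$Z_\infty(1-Z_\infty)I$. Hence one application of an elementary CLT leaves a
purely deterministic problem.
\item[(2)] This problem can be solved without evaluating the weights. We only
need a crude bound on their size and the limits of three sums of their pairwise
products. These sums obey exact first-order recursions, which can be solved one
after the other. Each limit is a fixed point or a Ces\`aro mean, and the case
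$c(1-\lambda)=1$ is no different from the others.
\end{itemize}

The theorems of \cite{ACG19} have been extended in several directions. Weighted
empirical means are treated in \cite{ACG20}, by a decomposition common to
$\gamma<1$ and $\gamma=1$. That work assumes a second-order expansion of $r_n$
and, for ordinary means with $\gamma=1$, leaves out both the critical regime
and the case $c(1-\lambda)=1$. Yang, Jiang, Hu and Bai \cite{YJHB} treat
hierarchical networks with non-diagonalizable $W$, and \cite{ACG24} describes
the first-order behavior for general sequences $(r_n)_n$. For stochastic
approximation with step size $1/n$, general CLTs that include the logarithmic
regime are due to Zhang \cite{Zhang}. We use none of these results.

Several of our ingredients are known. The splitting of $\bZ_n$ along the Perron
eigenvector and the proof of Theorem~\ref{th:sync}(ii) come from \cite{ACG17}.
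Identity \eqref{eq:S} below is in \cite{ACG19}, where it is set aside for
$\gamma=1$ and $N\geq2$ because its drift term cannot be neglected. Here we keep
that term and give its contribution a recursion of its own. The reduction of a
stochastic recursion to a weighted sum goes back to Sacks \cite{Sacks} and
Fabian \cite{Fabian}. Moment recursions were used by Chung \cite{Chung} and,
block by block, by Konda and Tsitsiklis \cite{KT}. Our contribution is to
combine these ideas into one argument for all the statements of \cite{ACG19}
recalled in Section~\ref{sec:results}.

Section~\ref{sec:notation} fixes the notation and the hypotheses,
Section~\ref{sec:results} states the theorems, and Section~\ref{sec:proofs}
proves them. The two auxiliary lemmas are proved in Appendices~\ref{app:A}
and~\ref{app:B}. Beyond them, we only need textbook facts: the
Perron--Frobenius theorem, martingale convergence, the Kronecker and
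Stolz--Ces\`aro lemmas, and L\'evy's continuity theorem.

\section{Notation and assumptions}\label{sec:notation}

We write $\top$ for transposition without conjugation, $\|\cdot\|$ for the
Euclidean norm of a vector or a matrix, and $\ind$ for an indicator. The letter
$K$ denotes a deterministic constant, independent of the time indices, that may
change from line to line. The standing hypotheses are those of \cite{ACG19}.

\begin{ass}
We have $n^\gamma r_n\to c$ for some $c>0$ and $1/2<\gamma\leq1$.
\end{ass}

In particular, $\sum_n r_n=\infty$ and $\sum_n r_n^2<\infty$. In the critical
regime, and only there, we also ask that
\begin{equation}\label{eq:rate}
nr_n=c+O(n^{-1}).
\end{equation}

\begin{ass}
The matrix $W$ is irreducible and diagonalizable.
\end{ass}

Let $\lambda_1=1,\lambda_2,\dots,\lambda_N$ be the eigenvalues of $W$. Choose
left eigenvectors $\bu_j$ and right eigenvectors $\bv_j$ that form dual bases,
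with $\bu_1=N^{-1/2}\one$. Thus
\begin{equation}\label{eq:spectral}
\bv_h^\top\bu_j=\ind_{\{h=j\}},\qquad
I=\sum_{j=1}^N\bu_j\bv_j^\top,\qquad
W^\top=\sum_{j=1}^N\lambda_j\bu_j\bv_j^\top .
\end{equation}
By the Perron--Frobenius theorem, $\bpi:=N^{-1/2}\bv_1$ is a probability vector
with strictly positive entries, and $\re\lambda_j<1$ for $j\geq2$. We set
\[
\Pi:=\bu_1\bv_1^\top=\one\bpi^\top,\qquad
\alpha_j:=1-\lambda_j,\qquad
d_{h,j}:=c(\alpha_h+\alpha_j)-1 .
\]
When $N\geq2$, we let $\lambda^*$ be an eigenvalue with largest real part among
$\lambda_2,\dots,\lambda_N$. Finally, to a complex array
$F=(F^{h,j})_{1\leq h,j\leq N}$ we associate the matrix
\[
\widehat\Sigma(F):=\sum_{h,j=1}^N F^{h,j}\,(\bv_h^\top\bv_j)\,\bu_h\bu_j^\top .
\]

\section{Main results and discussion}\label{sec:results}

The first statement is Theorem 3.1 of \cite{ACG19}. (We follow the numbering of
the arXiv version of that paper.)

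\begin{theo}\label{th:sync}
There is a random variable $Z_\infty$ with values in $[0,1]$ such that
$\bZ_n\to Z_\infty\one$ and $\bN_n\to Z_\infty\one$ almost surely. Moreover:
\begin{itemize}
\item[(i)] $P(Z_\infty=z)=0$ for every $z\in(0,1)$;
\item[(ii)] if $P(\bZ_0=\mathbf 0)+P(\bZ_0=\one)<1$, then $P(0<Z_\infty<1)>0$.
\end{itemize}
\end{theo}

The second statement gathers the four CLTs of \cite{ACG19}. Stable convergence
is defined in Appendix~\ref{app:B}. Put
\[
\widetilde\sigma_\gamma^2:=\frac{c^2\|\bv_1\|^2}{N(2\gamma-1)} .
\]

\begin{theo}\label{th:clt}
In each of the three cases below,
\[
\sqrt{\frac n{\ell_n}}
\begin{pmatrix}\bZ_n-Z_\infty\one\\ \bN_n-Z_\infty\one\end{pmatrix}
\longrightarrow
\mathcal N\left(\mathbf 0,\ Z_\infty(1-Z_\infty)
\begin{pmatrix}
\widetilde\Sigma+\widehat\Sigma(F)&\widetilde\Sigma+\widehat\Sigma(G)\\
\widetilde\Sigma+\widehat\Sigma(G)^\top&\widetilde\Sigma+\widehat\Sigma(H)
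\end{pmatrix}\right)\quad\text{stably},
\]
where all the entries of the arrays $F,G,H$ that are not listed are zero.
\begin{itemize}
\item[(a)] Let $1/2<\gamma<1$. Then $\ell_n=n^{2-2\gamma}$,
$\widetilde\Sigma=\widetilde\sigma^2_\gamma\one\one^\top$ and
$H^{1,1}=c^2/(3-2\gamma)$.

\item[(b)] Let $\gamma=1$, and let either $N=1$ or
$\re\lambda^*<1-(2c)^{-1}$. Then $\ell_n=1$,
$\widetilde\Sigma=\widetilde\sigma^2_1\one\one^\top$, $H^{1,1}=(c-1)^2$ and,
for $h,j\geq2$,
\begin{gather*}
F^{h,j}=\frac{c^2}{d_{h,j}},\qquad
G^{h,j}=\frac{c+(c-1)\alpha_h^{-1}}{d_{h,j}},\qquad
H^{h,j}=\frac{1+(c-1)(\alpha_h^{-1}+\alpha_j^{-1})}{d_{h,j}},\\
G^{h,1}=H^{h,1}=H^{1,h}=\frac{1-c}{\alpha_h}.
\end{gather*}

\item[(c)] Let $\gamma=1$, $N\geq2$ and $\re\lambda^*=1-(2c)^{-1}$, and assume
\eqref{eq:rate}. Then $\ell_n=\ln n$, $\widetilde\Sigma=0$ and, for $h,j\geq2$
with $d_{h,j}=0$,
\[
F^{h,j}=c^2,\qquad
G^{h,j}=\frac{c\lambda_j}{\alpha_h},\qquad
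H^{h,j}=\frac{\lambda_h\lambda_j}{\alpha_h\alpha_j}.
\]
\end{itemize}
\end{theo}

\begin{rem}
Case (a) is \cite[Theorem 3.2]{ACG19}: the rate is $n^{\gamma-1/2}$ and
$\widehat\Sigma(H)=\frac{c^2\|\bv_1\|^2}{N(3-2\gamma)}\one\one^\top$. Case (b)
gives \cite[Theorem 3.3]{ACG19} for $N=1$ and \cite[Theorem 3.4]{ACG19} for
$N\geq2$. Case (c) is \cite[Theorem 3.5]{ACG19}. The matrices called there
$\widehat S_{\mathbf{ZZ}}$, $\widehat S_{\mathbf{ZN}}$,
$\widehat S_{\mathbf{NN}}$, and their starred versions, have entries
$F^{h,j}\bv_h^\top\bv_j$, $G^{h,j}\bv_h^\top\bv_j$, $H^{h,j}\bv_h^\top\bv_j$,
respectively.
\end{rem}

\begin{rem}
Case (b) does not require \eqref{eq:rate}. For $N\geq2$ this condition is
assumed in \cite{ACG19}, whose Remark 3.3 notes that the proof given there
depends on it. It is also assumed in \cite{ACG20,YJHB}.
\end{rem}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary relations}

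The martingale increments $\dM_{n+1}:=\bX_{n+1}-W^\top\bZ_n$ are bounded, and
\eqref{eq:model} reads
\begin{equation}\label{eq:Z}
\bZ_{n+1}=\bZ_n-r_n(I-W^\top)\bZ_n+r_n\dM_{n+1}.
\end{equation}
Since $\sum_n r_n^2<\infty$, the series $\bR_n:=\sum_{k\geq n}r_k\dM_{k+1}$
converges almost surely and in $L^2$, and $\bR_n\to\mathbf 0$ almost surely.
Since $\bpi^\top W^\top=\bpi^\top$, the process
$\widetilde Z_n:=\bpi^\top\bZ_n$ is a martingale with values in $[0,1]$. Calling
$Z_\infty$ its limit, we have
\begin{equation}\label{eq:tail}
\widetilde Z_{n+1}-\widetilde Z_n=r_n\bpi^\top\dM_{n+1},\qquad
\widetilde Z_n-Z_\infty=-\bpi^\top\bR_n .
\end{equation}
We also note that
\begin{equation}\label{eq:tailvar}
n^{2\gamma-1}\|\bpi\|^2\sum_{k\geq n}r_k^2\longrightarrow
\widetilde\sigma_\gamma^2>0 .
\end{equation}

\subsection{Proof of Theorem \ref{th:sync} (Synchronization and law of the limit)}

Fix $j\geq2$ and set $x_n:=\bv_j^\top(\bZ_n+\bR_n)$. By \eqref{eq:Z},
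\[
x_{n+1}=(1-\alpha_jr_n)x_n+r_n\alpha_j\bv_j^\top\bR_n .
\]
Lemma~\ref{lem:chung}, applied to each path, gives $x_n\to0$. Hence
$\bv_j^\top\bZ_n\to0$, and \eqref{eq:spectral} yields $\bZ_n\to Z_\infty\one$
almost surely. Next, $\sum_k\dM_k/k$ converges almost surely, so Kronecker's
lemma gives
\[
\bN_n=\frac1n\sum_{k=1}^nW^\top\bZ_{k-1}+\frac1n\sum_{k=1}^n\dM_k
\stackrel{a.s.}{\longrightarrow}Z_\infty\one .
\]
The components of $\bX_{n+1}$ are conditionally independent Bernoulli variables
whose parameters tend to $Z_\infty$. Therefore
\begin{equation}\label{eq:cov}
E[\dM_{n+1}\dM_{n+1}^\top\,|\,\cF_n]\stackrel{a.s.}{\longrightarrow}
Z_\infty(1-Z_\infty)I,
\end{equation}
and Lemma~\ref{lem:clt} is available for the increments $\dM_k$.

\smallskip
{\em Proof of} (i). Let $D_n:=n^{\gamma-1/2}(Z_\infty-\widetilde Z_n)$. By
\eqref{eq:tail}, this is a series in the increments with weights
$O(n^{-1/2})$. By \eqref{eq:tailvar} and Lemma~\ref{lem:clt}, it converges stably
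to $\mathcal N(0,\widetilde\sigma_\gamma^2Z_\infty(1-Z_\infty))$. Moreover,
$E[D_n|\cF_n]=0$ and $E[D_n^2|\cF_n]\leq K$. Put $\Lambda:=\{Z_\infty=z\}$ and
$p_n:=P(\Lambda|\cF_n)$. By the Cauchy--Schwarz inequality,
\[
n^{\gamma-1/2}|z-\widetilde Z_n|\,p_n
=\big|E[D_n\ind_\Lambda|\cF_n]\big|
=\big|E[D_n\ind_{\Lambda^c}|\cF_n]\big|\leq\sqrt{K(1-p_n)} .
\]
Almost surely on $\Lambda$ we have $p_n\to1$, and hence $D_n\to0$. If
$P(\Lambda)>0$, this contradicts the convergence in law of $D_n$, under
$P(\cdot|\Lambda)$, to the non-degenerate distribution
$\mathcal N(0,\widetilde\sigma^2_\gamma z(1-z))$.

\smallskip
{\em Proof of} (ii). Given $\cF_n$, the variable $\bpi^\top\bX_{n+1}\in[0,1]$ has
mean $\widetilde Z_n$, so its variance is at most
$\widetilde Z_n(1-\widetilde Z_n)$. By \eqref{eq:tail},
\[
E[\widetilde Z_{n+1}(1-\widetilde Z_{n+1})\,|\,\cF_n]\geq
(1-r_n^2)\widetilde Z_n(1-\widetilde Z_n).
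\]
Thus $E[Z_\infty(1-Z_\infty)]\geq
E[\widetilde Z_0(1-\widetilde Z_0)]\prod_{n\geq0}(1-r_n^2)$. The product is
positive. So is the expectation on the right, by the hypothesis of (ii) and the
positivity of the entries of $\bpi$. \qed

\subsection{Proof of Theorem \ref{th:clt} (Joint CLT in all the regimes)}

We write the error as a weighted series and check the two hypotheses of
Lemma~\ref{lem:clt}.

\medskip
\noindent{\em First step: the weights.}
Set $\widehat\bZ_n:=\bZ_n-\widetilde Z_n\one=(I-\Pi)\bZ_n$ and
$\bS_n:=\sum_{k=1}^n\bX_k-n\widetilde Z_n\one$. By \eqref{eq:Z} and
\eqref{eq:tail},
\begin{align}
\widehat\bZ_{n+1}&=\big(I-r_n(I-W^\top)\big)\widehat\bZ_n+r_n(I-\Pi)\dM_{n+1},
\label{eq:Zhat}\\
\bS_{n+1}&=\bS_n+W^\top\widehat\bZ_n+\big(I-(n+1)r_n\Pi\big)\dM_{n+1}.
\label{eq:S}
\end{align}
With the convention $\dM_0:=\bZ_0$, iteration gives
$\widehat\bZ_n=\sum_{k=0}^nA_{n,k}\dM_k$ and $\bS_n=\sum_{k=0}^nB_{n,k}\dM_k$,
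where $A_{n,k}$ and $B_{n,k}$ are real deterministic matrices. Adding
$(\widetilde Z_n-Z_\infty)\one=-\Pi\bR_n$, we get
\begin{equation}\label{eq:series}
\begin{pmatrix}\bZ_n-Z_\infty\one\\ \bN_n-Z_\infty\one\end{pmatrix}
=\sum_{k\geq0}C_{n,k}\dM_k,\qquad
C_{n,k}:=\begin{pmatrix}A_{n,k}\\ B_{n,k}/n\end{pmatrix}\ (k\leq n),\quad
C_{n,k}:=-r_{k-1}\begin{pmatrix}\Pi\\ \Pi\end{pmatrix}\ (k>n).
\end{equation}
All the coefficients in \eqref{eq:Zhat} and \eqref{eq:S} are diagonal in the
basis $(\bu_j)_j$. Hence $A_{n,k}=\sum_ja^j_{n,k}\bu_j\bv_j^\top$ and
$B_{n,k}=\sum_jb^j_{n,k}\bu_j\bv_j^\top$, where $a^1_{n,k}=0$ and, for
$0\leq k\leq n$,
\begin{equation}\label{eq:weights}
\begin{aligned}
a^j_{n+1,k}&=(1-\alpha_jr_n)a^j_{n,k},&\quad a^j_{n+1,n+1}&=r_n,&\quad
a^j_{0,0}&=1&\quad&(j\geq2),\\
b^j_{n+1,k}&=b^j_{n,k}+\lambda_ja^j_{n,k},& b^j_{n+1,n+1}&=\beta^j_n,&
b^j_{0,0}&=0&&(j\geq1).
\end{aligned}
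\end{equation}
Here $\beta^1_n:=1-(n+1)r_n$, and $\beta^j_n:=1$ for $j\geq2$.

\medskip
\noindent{\em Second step: the weights are uniformly small.}
Let $\rho=1/2$ in cases (a) and (c). In case (b), take $\rho\in(1/2,1)$ such that
$\rho<c\re\alpha_j$ for all $j\geq2$. In every case $\rho\leq\gamma$ and
$n^{-\rho}\sqrt{n/\ell_n}\to0$. For $j\geq2$ and $m\geq1$,
\[
|1-\alpha_jr_m|=1-r_m\re\alpha_j+O(r_m^2)\leq1-\frac\rho m+\frac K{m^2}.
\]
Indeed, in cases (a) and (b) we have $\lim_m mr_m\re\alpha_j>\rho$, and in case
(c) we use $c\re\alpha_j\geq1/2$ and \eqref{eq:rate}. It follows that
$\prod_{m=k}^{n-1}|1-\alpha_jr_m|\leq K(k/n)^\rho$ for $1\leq k\leq n$. Since
$r_{k-1}\leq Kk^{-\rho}$ and $|\beta^j_{k-1}|\leq Kk^{1-\rho}$, the two lines of
\eqref{eq:weights} give in turn
\[
|a^j_{n,k}|\leq Kn^{-\rho},\qquad |b^j_{n,k}|\leq Kn^{1-\rho}
\qquad(n\geq1,\ 0\leq k\leq n).
\]
For $k>n$ we have $r_{k-1}\leq Kn^{-\rho}$. Therefore
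\begin{equation}\label{eq:small}
\sqrt{n/\ell_n}\,\sup_{k\geq0}\|C_{n,k}\|\longrightarrow0 .
\end{equation}

\medskip
\noindent{\em Third step: three recursions for the covariance.}
Define
\[
F_n^{h,j}:=\sum_{k=0}^na^h_{n,k}a^j_{n,k},\qquad
G_n^{h,j}:=\sum_{k=0}^na^h_{n,k}b^j_{n,k},\qquad
H_n^{h,j}:=\sum_{k=0}^nb^h_{n,k}b^j_{n,k}.
\]
Since $\Pi\Pi^\top=\|\bpi\|^2\one\one^\top$, we have
\begin{equation}\label{eq:gram}
\sum_{k\geq0}C_{n,k}C_{n,k}^\top=
\begin{pmatrix}
\widehat\Sigma(F_n)&\widehat\Sigma(G_n)/n\\
\widehat\Sigma(G_n)^\top/n&\widehat\Sigma(H_n)/n^2
\end{pmatrix}
+\|\bpi\|^2\sum_{k\geq n}r_k^2
\begin{pmatrix}\one\one^\top&\one\one^\top\\ \one\one^\top&\one\one^\top\end{pmatrix}.
\end{equation}
By \eqref{eq:tailvar}, each block of the last term, multiplied by $n/\ell_n$,
tends to $\widetilde\Sigma$. It remains to prove that
\begin{equation}\label{eq:goal}
\frac{nF_n}{\ell_n}\to F,\qquad \frac{G_n}{\ell_n}\to G,\qquad
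\frac{H_n}{n\ell_n}\to H .
\end{equation}
We have $F_n^{1,j}=F_n^{j,1}=G_n^{1,j}=0$. For the other entries, multiplying
the relations \eqref{eq:weights} in pairs and summing over $k$ gives
\begin{align}
F^{h,j}_{n+1}&=(1-\alpha_hr_n)(1-\alpha_jr_n)F^{h,j}_n+r_n^2
&&(h,j\geq2),\label{eq:F}\\
G^{h,j}_{n+1}&=(1-\alpha_hr_n)\big(G^{h,j}_n+\lambda_jF^{h,j}_n\big)+r_n\beta^j_n
&&(h\geq2,\ j\geq1),\label{eq:G}\\
H^{h,j}_{n+1}&=H^{h,j}_n+\lambda_hG^{h,j}_n+\lambda_jG^{j,h}_n
+\lambda_h\lambda_jF^{h,j}_n+\beta^h_n\beta^j_n
&&(h,j\geq1).\label{eq:H}
\end{align}

\smallskip
{\em The limit of $F_n$.} Fix $h,j\geq2$, and put $x_n:=n^\gamma F_n^{h,j}$ and
$d:=d_{h,j}$. In cases (a) and (b), relation \eqref{eq:F} becomes
\[
x_{n+1}=\big(1-(\mu+o(1))r_n\big)x_n+(c+o(1))r_n,
\]
with $\mu=\alpha_h+\alpha_j$ in (a) and $\mu=d/c$ in (b). As $\re\mu>0$,
Lemma~\ref{lem:chung} gives $x_n\to c/\mu$. So $F_n^{h,j}=O(n^{-\gamma})$ in (a),
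and $nF_n^{h,j}\to c^2/d$ in (b).

In case (c) we have $\re d\geq0$ and, by \eqref{eq:rate},
\[
x_{n+1}=\big(1-d/n+O(n^{-2})\big)x_n+c^2/n+O(n^{-2}).
\]
Let $y_n:=x_n-c^2/d$ if $d\neq0$, and $y_n:=x_n-c^2\ln n$ if $d=0$. In both
situations $|y_{n+1}|\leq(1+O(n^{-2}))|y_n|+O(n^{-2}\ln n)$, so $(y_n)_n$ is
bounded. Hence $x_n/\ln n\to c^2\ind_{\{d=0\}}$.

In all three cases we have obtained
\begin{equation}\label{eq:Flim}
\frac{nF_n}{\ell_n}\to F\qquad\text{and}\qquad
\frac{F_n}{r_n\ell_n}\to\frac Fc .
\end{equation}

\smallskip
{\em The limit of $G_n$.} In all three cases $\ell_n/\ell_{n+1}=1+o(r_n)$. The
limit $\beta^j:=\lim_n\beta_n^j/\ell_n$ is zero in (a) and (c), while in (b) we
have $\beta^1=1-c$ and $\beta^j=1$ for $j\geq2$. By \eqref{eq:G} and
\eqref{eq:Flim}, for $h\geq2$ the sequence $x_n:=G_n^{h,j}/\ell_n$ satisfies
\[
x_{n+1}=\big(1-(\alpha_h+o(1))r_n\big)x_n
+\big(\lambda_jF^{h,j}/c+\beta^j+o(1)\big)r_n .
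\]
By Lemma~\ref{lem:chung},
\[
\frac{G_n^{h,j}}{\ell_n}\longrightarrow
\frac{\lambda_jF^{h,j}/c+\beta^j}{\alpha_h}.
\]
This is the stated value of $G^{h,j}$. In case (b) with $j\geq2$, use
$c\lambda_j+d_{h,j}=c\alpha_h+c-1$.

\smallskip
{\em The limit of $H_n$.} In all three cases $F_n/\ell_n\to0$ and
$\sum_{k=1}^{n-1}\ell_k\sim n\ell_n/(3-2\gamma)$. By \eqref{eq:H} and the
Stolz--Ces\`aro lemma,
\[
\frac{H_n^{h,j}}{n\ell_n}\longrightarrow\frac1{3-2\gamma}
\Big(\lambda_hG^{h,j}+\lambda_jG^{j,h}+\lim_n\frac{\beta_n^h\beta_n^j}{\ell_n}\Big).
\]
We check that this is the stated value of $H^{h,j}$.
\begin{itemize}
\item[(a)] Here $G=0$ and $\beta^1_n\sim-cn^{1-\gamma}$, so the bracket equals
$c^2\ind_{\{h=j=1\}}$.
\item[(b)] The last limit is $\beta^h\beta^j$. For $h=j=1$ the bracket is
$(1-c)^2$. For $h\geq2$ and $j=1$ it is
$(1-c)(\lambda_h/\alpha_h+1)=(1-c)/\alpha_h$, and the case $h=1$, $j\geq2$ is
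symmetric. For $h,j\geq2$ we have
$d_{h,j}\lambda_hG^{h,j}=1-c\alpha_h+(c-1)/\alpha_h$, so $d_{h,j}$ times the
bracket equals $1+(c-1)(\alpha_h^{-1}+\alpha_j^{-1})$.
\item[(c)] The last limit is zero. The bracket vanishes unless $h,j\geq2$ and
$c(\alpha_h+\alpha_j)=1$. In that case it equals
$c\lambda_h\lambda_j(\alpha_h^{-1}+\alpha_j^{-1})
=\lambda_h\lambda_j/(\alpha_h\alpha_j)$.
\end{itemize}
This proves \eqref{eq:goal}.

\medskip
\noindent{\em Conclusion.}
By \eqref{eq:small} and the boundedness of $\bZ_0$, the term $k=0$ is negligible
in both \eqref{eq:series} and \eqref{eq:gram} after normalization. By
\eqref{eq:cov}, \eqref{eq:small}, \eqref{eq:gram} and \eqref{eq:goal},
Lemma~\ref{lem:clt} applies to the matrices $\sqrt{n/\ell_n}\,C_{n,k}$,
$k\geq1$, and gives the theorem. \qed

\appendix

\section{A technical result}\label{app:A}

The following is a complex version of a classical lemma of Chung \cite{Chung}.

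\begin{lem}\label{lem:chung}
Let $r_n\geq0$, $r_n\to0$ and $\sum_nr_n=\infty$. Suppose that complex numbers
$x_n$ satisfy $x_{n+1}=(1-\mu_nr_n)x_n+\nu_nr_n$ for large $n$, where
$\mu_n\to\mu$, $\nu_n\to\nu$ and $\re\mu>0$. Then $x_n\to\nu/\mu$.
\end{lem}

\begin{proof}
The sequence $y_n:=x_n-\nu/\mu$ satisfies $y_{n+1}=(1-\mu_nr_n)y_n+o(r_n)$. Let
$\delta:=\re\mu/2$ and $\varepsilon>0$. For large $n$ we have
$|y_{n+1}|\leq(1-\delta r_n)|y_n|+\delta\varepsilon r_n$, and so
\[
(|y_{n+1}|-\varepsilon)^+\leq(1-\delta r_n)(|y_n|-\varepsilon)^+ .
\]
Since $\sum_nr_n=\infty$, we get $\limsup_n|y_n|\leq\varepsilon$.
\end{proof}

\section{Stable convergence}\label{app:B}

Let $\Gamma$ be a random positive semidefinite matrix. Random vectors $\bY_n$
converge {\em stably} to $\mathcal N(\mathbf 0,\Gamma)$ if, for every event
$\Lambda$ of positive probability, the law of $\bY_n$ under $P(\cdot|\Lambda)$
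converges weakly to the mixture $E[\mathcal N(\mathbf 0,\Gamma)(\cdot)|\Lambda]$.
By L\'evy's continuity theorem, this means that
\begin{equation}\label{eq:stable}
E\big[\ind_\Lambda e^{i\bth^\top\bY_n}\big]\longrightarrow
E\big[\ind_\Lambda e^{-\bth^\top\Gamma\bth/2}\big]
\qquad\text{for all events $\Lambda$ and all real vectors $\bth$.}
\end{equation}
The next lemma is an easy case of the martingale CLT
\cite[Chapter 3]{HH}. We include the usual exponential argument, which handles
infinite series directly.

\begin{lem}\label{lem:clt}
Let $(\bxi_k)_{k\geq1}$ be uniformly bounded martingale increments in
$\mathbb R^N$ for a filtration $(\cF_k)_{k\geq0}$. Assume that
$E[\bxi_k\bxi_k^\top|\cF_{k-1}]\to QI$ almost surely, for a random variable $Q$.
Let $C_{n,k}$ be real deterministic matrices of a fixed size, with $N$ columns,
such that
\[
\sup_{k\geq1}\|C_{n,k}\|\to0\qquad\text{and}\qquad
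\sum_{k\geq1}C_{n,k}C_{n,k}^\top\to\Sigma .
\]
Then $\bY_n:=\sum_{k\geq1}C_{n,k}\bxi_k$ converges stably to
$\mathcal N(\mathbf 0,Q\Sigma)$.
\end{lem}

\begin{proof}
The series defining $\bY_n$ converges almost surely, being a martingale bounded
in $L^2$. Fix $\bth$ and set
\[
\bt_{n,k}:=C_{n,k}^\top\bth,\qquad
q_{n,k}:=E[(\bt_{n,k}^\top\bxi_k)^2\,|\,\cF_{k-1}],\qquad
q:=Q\,\bth^\top\Sigma\bth .
\]
We have $\sup_k\|\bt_{n,k}\|\to0$ and
$\sum_k\|\bt_{n,k}\|^2\to\bth^\top\Sigma\bth$. Hence $\sum_kq_{n,k}\leq K$.
Moreover $\sum_kq_{n,k}\to q$ almost surely: any fixed number of terms is
negligible, and in the other terms the conditional covariance is close to $QI$.
The variables
\[
L_{n,m}:=\exp\sum_{k=1}^m\Big(i\,\bt_{n,k}^\top\bxi_k+\frac{q_{n,k}}2\Big),
\qquad0\leq m\leq\infty,
\]
are thus uniformly bounded. By Taylor's formula,
$E[e^{i\bt_{n,k}^\top\bxi_k}|\cF_{k-1}]=1-q_{n,k}/2+O(\|\bt_{n,k}\|^3)$, so that
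\[
\big|E[L_{n,k}-L_{n,k-1}\,|\,\cF_{k-1}]\big|\leq K\|\bt_{n,k}\|^3 .
\]
For fixed $m<\infty$ and $\Lambda\in\cF_m$, summing over $k>m$ gives
\[
\big|E[(L_{n,\infty}-L_{n,m})\ind_\Lambda]\big|\leq
K\sum_k\|\bt_{n,k}\|^3\longrightarrow0,
\]
while $L_{n,m}\to1$ uniformly as $n\to\infty$. Therefore
$E[L_{n,\infty}U]\to E[U]$ when $U=\ind_\Lambda$ with
$\Lambda\in\bigcup_m\cF_m$. By linearity, density and the uniform bound on
$L_{n,\infty}$, the same holds for every integrable $\cF_\infty$-measurable $U$,
where $\cF_\infty:=\bigvee_m\cF_m$. Conditioning on $\cF_\infty$ extends it to
every integrable $U$.

Now take $U=\ind_\Lambda e^{-q/2}$, with $\Lambda$ an arbitrary event. The
difference $L_{n,\infty}e^{-q/2}-e^{i\bth^\top\bY_n}$ is bounded and tends to
zero almost surely. This gives \eqref{eq:stable} with $\Gamma=Q\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG17} G.~Aletti, I.~Crimaldi and A.~Ghiglietti.
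Synchronization of reinforced stochastic processes with a network-based
interaction. {\em Ann. Appl. Probab.} 27 (2017), 3787--3844.

\bibitem{ACG19} G.~Aletti, I.~Crimaldi and A.~Ghiglietti.
Networks of reinforced stochastic processes: asymptotics for the empirical
means. {\em Bernoulli} 25 (2019), 3339--3378. arXiv:1705.02126.

\bibitem{ACG20} G.~Aletti, I.~Crimaldi and A.~Ghiglietti.
Interacting reinforced stochastic processes: statistical inference based on the
weighted empirical means. {\em Bernoulli} 26 (2020). arXiv:1811.10255.

\bibitem{ACG24} G.~Aletti, I.~Crimaldi and A.~Ghiglietti.
Networks of reinforced stochastic processes: a complete description of the
first-order asymptotics. {\em Stochastic Process. Appl.} 176 (2024), 104427.

\bibitem{Chung} K.~L.~Chung. On a stochastic approximation method.
{\em Ann. Math. Statist.} 25 (1954), 463--483.

\bibitem{CDLM} I.~Crimaldi, P.~Dai~Pra, P.-Y.~Louis and I.~G.~Minelli.
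Synchronization and functional central limit theorems for interacting
reinforced random walks. {\em Stochastic Process. Appl.} 129 (2019), 70--101.

\bibitem{CDM} I.~Crimaldi, P.~Dai~Pra and I.~G.~Minelli.
Fluctuation theorems for synchronization of interacting P\'olya's urns.
{\em Stochastic Process. Appl.} 126 (2016), 930--947.

\bibitem{DLM} P.~Dai~Pra, P.-Y.~Louis and I.~G.~Minelli.
Synchronization via interacting reinforcement.
{\em J. Appl. Probab.} 51 (2014), 556--568.

\bibitem{Fabian} V.~Fabian. On asymptotic normality in stochastic
approximation. {\em Ann. Math. Statist.} 39 (1968), 1327--1332.

\bibitem{HH} P.~Hall and C.~C.~Heyde.
{\em Martingale Limit Theory and Its Application}. Academic Press, New York,
1980.

\bibitem{KT} V.~R.~Konda and J.~N.~Tsitsiklis.
Convergence rate of linear two-time-scale stochastic approximation.
{\em Ann. Appl. Probab.} 14 (2004), 796--819.

\bibitem{Sacks} J.~Sacks. Asymptotic distribution of stochastic approximation
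procedures. {\em Ann. Math. Statist.} 29 (1958), 373--405.

\bibitem{YJHB} L.~Yang, D.~Jiang, J.~Hu and Z.~Bai.
Asymptotics for reinforced stochastic processes on hierarchical networks.
arXiv:2511.04562 (2025).

\bibitem{Zhang} L.-X.~Zhang. Central limit theorems of a recursive stochastic
algorithm with applications to adaptive designs.
{\em Ann. Appl. Probab.} 26 (2016). arXiv:1602.05708.

\end{thebibliography}

\end{document}
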